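\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}

\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\tree}{\Upsilon}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Random Trees with Leaf Deletion\\ and Universal Critical Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a random tree which both gains and loses vertices. A vertex with
$k$ children produces another one at rate $a\,w(k)$, and every leaf is
removed at rate one. The weight function $w$ is general: it may be any
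sublinear or linear function with $w(0),w(1)>0$, and no monotonicity or
regularity is assumed.

The tree can survive precisely when $a$ exceeds an explicit value $a_c$. It
then grows exponentially, and we find the almost sure limiting distribution
of the subtree under a random vertex.

Our main theorem determines the critical exponents of this transition and
shows that they do not depend on $w$. Let $\alpha=0.3952\ldots$ solve
$\Gamma(1-2\alpha)=2\Gamma(1-\alpha)^2$. The critical lifetime has tail
exponent $1+\alpha$, the Malthusian parameter vanishes with exponent
$1/(2\alpha)$, and the survival probability with exponent
$1/(2\alpha)+1/2$. These are exponents of the mode-coupling theory of
glasses. We derive the scaling equation of that theory from the stochastic
dynamics, without relying on a closed equation for the model.
\end{abstract}

\section{Introduction}

A preferential attachment tree is built by adding leaves, the parent of each
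being chosen with probability proportional to a weight $w$ of its degree.
Linear weights give the model of Barab\'asi and Albert \cite{BA}. Rudas,
T\'oth and Valk\'o \cite{RTV} handled general weights by running the tree in
continuous time as a general branching process. They showed that its local
structure is governed by one number, the Malthusian parameter.

If leaves can also be removed, the growth becomes reversible, and the
reversible measure is that of a simply generated tree \cite{Janson}. One
process then connects two main families of random trees. With rare deletions
it is a perturbation of preferential attachment. With frequent deletions its
equilibrium is a Galton--Watson tree. In between there is a phase
transition, at which the Malthusian parameter vanishes.

For constant $w$ this process was introduced by Fayolle, Krikun and
Lasgouttes \cite{FKL}, who located the transition at $1/e$. An unrooted
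relative on regular trees was studied by Puha \cite{Puha} and Liggett
\cite{Liggett}. Puha used the Dirichlet and Thomson principles to bound its
survival exponent in the binary case, and we use both principles too.
Simulations of Monte Carlo algorithms that move leaves show an unexpectedly
slow relaxation \cite{HRE}.

We determine the critical exponents for general weight functions, and prove
that they are universal. They come from the equation
\begin{equation}\label{MCT}
\frac{\mathrm d}{\mathrm dt}\int_0^t h(u)h(t-u)\dd u=\frac{h(t)^2-\sigma}{2}.
\end{equation}
This is the scaling equation of mode-coupling theory with exponent parameter
$1/2$. The equation, its power law solutions and the two time scales that
they suggest are due to G\"otze and his collaborators \cite{Gotze}.
Perrupato and Rizzo \cite{PR} derived it non-rigorously for kinetically
constrained models on the Bethe lattice; see \cite{CMRT} for rigorous power
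law bounds in such a model. We also find the critical point for general $w$,
and extend the limit theorem of \cite{RTV} to the growing phase.

In exactly solvable cases, such as constant $w$, the lifetime of the tree
obeys a closed equation of mode-coupling type (Section \ref{s:linear}), and
we claim no priority for the values of the exponents there. Our subject is
nonlinear $w$, where no such equation is available. The key step is an
expansion around local equilibrium for the children of one vertex (Lemma
\ref{l:exp}). Its first order terms cancel at the critical point. Its second
order terms all contain $w$ through the same factor, which explains the
universality. A maximum principle then identifies the scaling limits, so
that no power law has to be assumed. We obtain the exponents but not the
amplitudes, and we do not treat weights that violate condition (G) below.

Sections \ref{s:not} and \ref{s:model} contain the notation and the model,
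and Section \ref{s:res} the results. Section \ref{s:bp} describes the
branching process hidden in the model. The proofs are in Section
\ref{s:proofs}. The last section determines how long a large critical tree
lives.

\section{Trees and weights: terminology and notation}\label{s:not}

\subsection{Trees}

Trees are finite, rooted and ordered. We write $|G|$ for the number of
vertices of $G$, $\deg(v)$ for the number of children of $v$, and
$G_{\downarrow v}$ for the subtree formed by $v$ and its descendants. A leaf
is a vertex of degree zero. The Laplace transform of $g$ is $\wh g$, and $*$
denotes convolution on $[0,\infty)$. An exponential variable of rate $s$,
independent of everything else, is denoted by $T_s$. The positive constants
$c,C$ may change from line to line.

\subsection{Weights}

Let $w:\N\to[0,\infty)$ satisfy $w(0),w(1)>0$ and
$\kappa:=\limsup w(k)/k<\infty$. If $w$ has a zero, we take it to vanish
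from there on. Put
\[
c_k=\prod_{i<k}w(i),\qquad \Phi(\theta)=\sum_{k\ge0}c_k\frac{\theta^k}{k!},
\qquad b(\theta)=\frac{\Phi'(\theta)}{\Phi(\theta)}.
\]
The series converges when $\kappa\theta<1$. The distribution
$\pi^\theta_k=c_k\theta^k/(k!\,\Phi(\theta))$ has mean $\theta b(\theta)$,
which is strictly increasing, and $\sum_k\pi_k^\theta w(k)=b(\theta)$. Our
standing assumption is
\begin{equation}\tag{G}
\theta_c\,b(\theta_c)=1\quad\text{for some $\theta_c$ with }\kappa\theta_c<1 .
\end{equation}
It holds whenever $w(k)=o(k)$, and for linear $w$. The function
$\theta/\Phi(\theta)$ has its unique maximum at $\theta_c$. We set
\[
a_c=\frac{\theta_c}{\Phi(\theta_c)},\qquad
\mu_a(G)=a^{|G|}\prod_{v\in G}\frac{c_{\deg(v)}}{\deg(v)!}.
\]
Then $\mathrm{GW}:=\mu_{a_c}/\theta_c$ is the law of the critical
Galton--Watson tree with offspring distribution $\pi^{\theta_c}$.

\section{The Random Tree Model}\label{s:model}

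\subsection{The tree}

Fix $a>0$. In the Markov chain $\tree(t)$ a vertex of degree $k$ gets a new
child at rate $a\,w(k)$, in one of the $k+1$ possible positions chosen
uniformly. Every leaf is deleted at rate $1$. This applies to the root too,
and after its deletion time $\tau$ the tree is empty. The total jump rate is
at most $C|\tree(t)|$, so there is no explosion. Under $\PP_G$ the chain
starts from $G$, and under $\PP$ from a single vertex. The subtree of a
newborn vertex evolves as a copy of $\tree$, independently of the past. Write
\[
f(t)=\PP(\tau>t),\qquad q=\PP(\tau=\infty),\qquad
\theta(t)=a\int_0^tf,\qquad \Theta(s)=\EE\,\theta(T_s)=a\wh f(s).
\]
Both $\PP_G(\tau>t)$ and $\PP_G(\tau\le t)$ are countable sums, over jump
sequences, of continuous nonnegative functions of $a$. Since they add up to
$1$, they are continuous in $a$.

The measure $\mu_a$ satisfies detailed balance on nonempty trees. The root
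is deleted at rate $1$ when it is alone, so
\begin{equation}\label{rev}
\mu_a(G)\,\PP_G(\tau\in\mathrm dt)=a\,\PP(\tree(t)=G)\dd t .
\end{equation}
Moreover $-f'(t)=\PP(|\tree(t)|=1)$ is a return probability of a reversible
chain. By the spectral theorem there is a probability measure $\nu$ on
$[0,\infty)$ such that
\begin{equation}\label{nu}
f(t)=\int e^{-xt}\nu(\mathrm dx),\qquad \int x\,\nu(\mathrm dx)=1 .
\end{equation}

\subsection{The children of one vertex}

Let $X(t)$ be the degree at age $t$ of a vertex that is never deleted. Its
children arrive at rate $a\,w(X(t))$ and have independent lifetimes
distributed as $\tau$. Put
\[
p(t)=\PP(X(t)=0),\qquad \chi(s)=\EE X(T_s).
\]
Place marks at rate $1$ while $X=0$. They form a renewal process with
intensity $p$, whose first point is distributed as $\tau$. Hence
$\EE e^{-s\tau}=\wh p/(1+\wh p)$, that is,
\begin{equation}\label{ren}
a=s\,\Theta(s)\bigl(1+\wh p(s)\bigr),\qquad q=\frac1{1+\wh p(0)}.
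\end{equation}

Let $B(t)=a\EE w(X(t))$, and let $B_0$ be the intensity of the births before
the first mark. Renewal at that mark gives $B=B_0-f'*B$, so
$\int_0^tB_0=f*B(t)=\EE X(t)$. Thus \emph{the expected number of children
born to the root of $\tree$ by time $t$ is $\EE X(t)$}, and $\chi=\wh B_0$.

We also need a moment bound. Reveal each lifetime at birth, and count the
births that survive past time $t$. The compensator of this count is
$\int_0^t\theta'(t-u)w(X(u))\dd u$, and its difference from $X(t)$ has
second moment $\EE X(t)$. For $\kappa'>\kappa$ the function
$\zeta(t)=\|X(t)\|_2$ therefore satisfies
$\zeta\le C\theta+\kappa'\theta'*\zeta+\sqrt\zeta$. Multiply by $e^{-st}$
and take suprema over bounded intervals. This gives
\begin{equation}\label{mom}
\|X(t)\|_2\le Ce^{st}\qquad\text{if }\Theta(s)\le\theta^*
\text{ and }\kappa\theta^*<1,
\end{equation}
with $C$ depending only on $w$ and $\theta^*$. As $\Theta$ is continuous,
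$\chi(s)<\infty$ whenever $\kappa\Theta(s)<1$.

\section{Results}\label{s:res}

\subsection{Statement of results}

The counterpart of the Malthusian condition of \cite{RTV} is
\begin{equation}\tag{M}
1<\chi(s)<\infty\quad\text{for some }s>0 .
\end{equation}
When it holds, the equation $\chi(\lambda)=1$ has a unique root
$\lambda=\lambda(a)>0$.

\begin{theorem}\label{t:1}
Let $w$ satisfy \textup{(G)}.
\begin{enumerate}[(a)]
\item We have $q>0$ if and only if $a>a_c$.
\item Condition \textup{(M)} holds for all $a>a_c$ close enough to $a_c$. If
$w$ is linear or $w(k)=o(k)$, it holds for all $a>a_c$.
\item Let $a>a_c$ and assume \textup{(M)}. Almost surely on
$\{\tau=\infty\}$ we have $t^{-1}\log|\tree(t)|\to\lambda$ and, for every
nonempty tree $G$,
\[
\frac{|\{v\in\tree(t):\tree(t)_{\downarrow v}=G\}|}{|\tree(t)|}
\longrightarrow
\Pi_a(G):=\frac1{\wh f(\lambda)}\int_0^\infty e^{-\lambda t}\,
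\PP(\tree(t)=G)\dd t .
\]
\end{enumerate}
\end{theorem}

The function $\Gamma(1+2y)/\Gamma(1+y)^2$ decreases strictly from $\infty$
to $1$ on $(-\frac12,0]$ and increases strictly on $[0,\infty)$, because
$\Gamma'/\Gamma$ is increasing. It therefore takes the value $2$ exactly
twice, at $y=1$ and at $y=-\alpha$, where
\[
\alpha=0.39526\ldots,\qquad z:=\frac1{2\alpha}=1.2649\ldots
\]
Our main result is the following.

\begin{theorem}\label{t:2}
Let $w$ satisfy \textup{(G)}.
\begin{enumerate}[(a)]
\item At $a=a_c$ the function $\PP(\tau>t)$ is regularly varying with index
$-1-\alpha$.
\item As $a\downarrow a_c$, we have $\lambda=(a-a_c)^{z+o(1)}$ and
$\Pi_a\to\mathrm{GW}$.
\item As $a\downarrow a_c$, we have $q=(a-a_c)^{z+1/2+o(1)}$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks.}

\noindent\textbf{1.} The theorem covers $w(k)=(k+1)^\gamma$ for every
$\gamma\le1$, and all bounded degree models with $w(0),w(1)>0$.

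\noindent\textbf{2.} The assumption $w(1)>0$ is needed. Without it the tree
is a path whose length is a random walk, and the exponents are different.

\noindent\textbf{3.} For a birth and death branching process, the growth
rate and the survival probability both vanish linearly at the critical
point. Here a vertex has to outlive all of its descendants, and this changes
both exponents.

\subsection{Linear weight function}\label{s:linear}

Let $w(k)=(1+\ell k)_+$, where $\ell\ge0$ or $\ell=-1/d$ for an integer
$d\ge2$. Then
\[
\Phi(\theta)=(1-\ell\theta)^{-1/\ell},\qquad \theta_c=\frac1{1+\ell},\qquad
a_c=(1+\ell)^{-1-1/\ell},
\]
with the usual interpretation at $\ell=0$. The Barab\'asi--Albert weight
$\ell=1$ has $a_c=1/4$, and $\ell=0$ gives the value $1/e$ of \cite{FKL}.
From $\EE X=f*B$ we get
\begin{equation}\label{lin}
\chi=\frac{\Theta}{1-\ell\Theta}\qquad\text{when }\ell\Theta<1 .
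\end{equation}

For $\ell=0$ the variable $X(t)$ is Poisson, so $p=e^{-\theta}$, and
\eqref{ren} becomes $\theta'+\theta'*e^{-\theta}=a$. At $a=1/e$ the function
$\psi=1-\theta$ thus solves
\[
e\,\psi'+\psi+(e^\psi-1)*\psi'=0,\qquad\psi(0)=1 .
\]
This is a schematic mode-coupling equation in the sense of \cite{Gotze}. We
shall not use it.

\section{Branching Processes}\label{s:bp}

In a general branching process, individuals lead independent and identically
distributed lives, which determine the ages at which they have children. Let
$\sigma_v$ be the birth time of $v$. A characteristic $\Psi_v(t)$ is a fixed
function of the lives of $v$ and its descendants, vanishing for $t<0$. Put
$Z^\Psi_t=\sum_v\Psi_v(t-\sigma_v)$.

\begin{thmA}[Nerman {\cite[Theorem 6.3 and Section 7]{Nerman}}]
Suppose that the reproduction intensity is non-lattice, and that its Laplace
transform equals $1$ at $\lambda>0$ and is finite at some $\beta<\lambda$.
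Let $\Psi^1,\Psi^2$ be nonnegative c\`adl\`ag characteristics with
$\EE\sup_te^{-\beta t}\Psi^i(t)<\infty$, the second not a.s.\ zero. Then,
almost surely on survival,
\[
\frac{Z_t^{\Psi^1}}{Z_t^{\Psi^2}}\longrightarrow
\frac{\int_0^\infty e^{-\lambda t}\EE\Psi^1(t)\dd t}
{\int_0^\infty e^{-\lambda t}\EE\Psi^2(t)\dd t}.
\]
\end{thmA}

The vertices of $\tree$ do not form such a process, because the life of a
vertex depends on its children. However, it depends on them only through
their lifetimes. Call a vertex \emph{permanent} if it is never deleted, and
\emph{transient} otherwise. The parent of a permanent vertex is permanent.
Include in the life of a permanent vertex the birth times and positions of
its children, and the whole histories of the subtrees of its transient
children. Given this life, the subtrees of its permanent children are
independent copies of $\tree$ conditioned on $\tau=\infty$.

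So, if $q>0$ and we condition on $\tau=\infty$, \emph{the permanent vertices
form a general branching process}. The expected number of permanent children
born by age $t$ is $q\,\EE X(t)/q=\EE X(t)$. The reproduction intensity is
therefore $B_0$, with Laplace transform $\chi$.

A vertex that is never deleted either has infinitely many births, or its
degree settles at a zero of $w$. When $q>0$ it has at least two permanent
children in both cases. Thus the branching process survives almost surely,
and by Fatou's lemma
\begin{equation}\label{two}
\chi(0+)\ge2\qquad\text{if }q>0 .
\end{equation}

\section{Proofs}\label{s:proofs}

\subsection{Notation and elementary bounds}

Put $\eps=a-a_c$, $\psi(t)=\theta_c-\theta(t)$ and
\[
m(s)=\EE\psi(T_s)=\theta_c-\Theta(s),\qquad V(s)=\operatorname{Var}\theta(T_s),
\qquad S(s)=\EE\psi(T_s)^2=V+m^2 .
\]
We often omit the argument $s$. The function $\theta$ is increasing and
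concave, and $m$ is increasing. We have
\begin{equation}\label{e1}
\Theta(1/t)\le\theta(t)\le e\,\Theta(s)(1+st).
\end{equation}
By monotonicity, $|\theta(t)-\Theta|\le C\sqrt V$ at $t=1/s$ and $t=2/s$.
Concavity then gives
\begin{equation}\label{e2}
\theta'(2/s)\le Cs\sqrt V,\qquad
|\theta(t)-\Theta|\le Cst\sqrt V\quad(t\ge1/s).
\end{equation}
Writing $\theta(T_s)=\int\theta'(u)\mathbf 1\{u<T_s\}\dd u$ we obtain
\begin{equation}\label{e3}
\begin{split}
V&=\iint\theta'(u)\theta'(r)\bigl(e^{-s\max(u,r)}-e^{-s(u+r)}\bigr)\dd u\dd r\\
&=2\int_0^\infty e^{-st}\theta'(t)\int_0^t(1-e^{-su})\theta'(u)\dd u\dd t .
\end{split}
\end{equation}
By \eqref{e1} the last inner integral is at most $C\Theta st$. Hence
\begin{equation}\label{e4}
V\le C\,\Theta\,s\,m'(s).
\end{equation}

\subsection{The children as a reversible particle system}

By \eqref{nu} we may give each child a rate $x$ with law $\nu$, and delete
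it at rate $x$. This defines $X$, and hence $\theta,p,\chi$, for any $a$ and
any probability measure $\nu$. Rounding the rates to a fine finite grid in
$(0,\infty)$ changes $\theta(t),\Theta(s),V(s),\wh p(s)$ arbitrarily little,
as one sees by coupling the lifetimes. By \eqref{mom} the same holds for
$\chi(s)$ if $\kappa\Theta(s/3)<1$. \emph{So in estimates on the particle
system that do not use \eqref{ren}, we may assume that $\nu$ has finite
support in $(0,\infty)$.} No constant will depend on this support.

A state is now a finite multiset $\omega$ of rates, of size $N=N(\omega)$.
The generator is
\[
\cL U(\omega)=a\,w(N)\int\bigl(U(\omega+x)-U(\omega)\bigr)\nu(\mathrm dx)
+\sum_{x\in\omega}x\bigl(U(\omega-x)-U(\omega)\bigr).
\]
Let $\rho(\mathrm dx)=a\,\nu(\mathrm dx)/x$. The chain is reversible with
respect to $\sum_k(c_k/k!)\rho^{\otimes k}$. Norms and scalar products refer
to this measure, which may be infinite. The Dirichlet form is
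\[
\cE(U)=\sum_{k\ge0}\frac{c_{k+1}}{k!}\iint
x\bigl(U(\omega+x)-U(\omega)\bigr)^2\rho(\mathrm dx)\,
\rho^{\otimes k}(\mathrm d\omega).
\]
The jump rates are $O(N+1)$, so $U$ is in the domain of $\cL$ if
$(N+1)U\in L^2$. With $\delta_\emptyset$ the indicator of the empty state,
$\wh p(s)=\la\delta_\emptyset,(s-\cL)^{-1}\delta_\emptyset\ra$. Therefore
\begin{equation}\label{dir}
1/\wh p(s)=\inf\{\cE(U)+s\|U\|^2:\ U(\emptyset)=1\},
\end{equation}
and finitely supported $U$ suffice.

\begin{lemma}\label{l:low}
If $\Theta(s)\le\theta_c$, then $a\ge s\Theta+\Theta/\Phi(\Theta)$.
\end{lemma}

\begin{proof}
Take $U=\prod_{x\in\omega}u(x)$ with $u(x)=x/(s+x)$. Then
$\int u\dd\rho=\Theta$ and $x(1-u)^2=su(1-u)$. With
$\vartheta=\int u^2\dd\rho$, convexity gives
\[
\cE(U)+s\|U\|^2=s\bigl(\Phi(\vartheta)+\Phi'(\vartheta)(\Theta-\vartheta)\bigr)
\le s\,\Phi(\Theta).
\]
Now use \eqref{dir} and \eqref{ren}.
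\end{proof}

\begin{lemma}\label{l:fs}
There are $K,c>0$, depending only on $w$, such that if $a\ge a_c$ and
$\theta(t_*)\ge K$ for some $t_*\ge1$, then $q\ge c/t_*$.
\end{lemma}

\begin{proof}
Keep only the states with $N\le2$ in \eqref{dir}. This shows that
$\wh p\le C\,\wh p_2$, where $p_2$ corresponds to the weight $(2-k)_+$ and
to the same $a,\nu$. That system consists of two independent slots, each
filled at rate $a$ when empty. The probability $r(t)$ that a slot is empty
is nonincreasing, by reversibility. So $1-r=\theta'*r\ge\theta r$, and
$p_2=r^2\le(1+\theta)^{-2}$.

Let $J(t)=1+\int_0^t(1+\theta)^{-2}$. Then $1+\wh p(1/t)\le CJ(t)$, and
\eqref{e1} and \eqref{ren} give $\theta(t)\ge ct/J(t)$. Thus
$J'/J^2\le C/t^2$, and
\[
1/J(\infty)\ge1/J(t)-C/t .
\]
At $t=K^2t_*$ we have $J(t)\le3t_*$. For $K$ large this gives
$J(\infty)\le6t_*$, and the claim follows from \eqref{ren}.
\end{proof}

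\subsection{Expansion around local equilibrium}

\begin{lemma}\label{l:exp}
Consider a sequence of triples $(a,\nu,s)$ with $a$ bounded, $s\to0$,
$\Theta(s)\to\theta_0\in(0,\infty)$ and $V(s)\to0$.
\begin{enumerate}[(i)]
\item We have $\limsup s\,\wh p(s)\le1/\Phi(\theta_0)$, where $1/\infty=0$.
\item Suppose also that $\theta_0=\theta_c$, $s=o(S)$ and
$\sup_t\liminf\theta(t)=\theta_c$, the lower limit being taken along the
sequence. Then
\[
s\,\wh p(s)=\frac1{\Phi(\Theta)}
+\frac{\Phi''(\theta_c)}{2\Phi(\theta_c)^2}\,V+o(S).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{dir}, setting $w(k)=0$ for $k\ge d$ increases $\wh p$. Since $d$
is arbitrary, we may assume $\kappa\theta_0<1$ in (i) as well. Put
$t_1=V^{-1/4}/s$. By \eqref{e2}, $\theta(2t_1)\to\theta_0$. In case (ii),
fix $\eta>0$ and choose $t_0$ such that eventually
$\theta(t_0)\ge\theta_c-\eta$. Terms written $O(s)$ may depend on $t_0$.

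\medskip\noindent\emph{Step 1: an approximate solution.}
The measure $\rho_t(\mathrm dx)=(1-e^{-xt})\rho(\mathrm dx)$ has mass
$\theta(t)$. Define
\[
F_t(\omega)=\frac1{\Phi(\theta(t))}\prod_{x\in\omega}(1-e^{-xt}),\qquad
R_t=\bigl(w(N)-b(\theta(t))\bigr)F_t .
\]
Then $F_t\le1$ is a probability density. Under it $N$ has law
$\pi^{\theta(t)}$, and the rates are independent with law
$\rho_t/\theta(t)$. We have $F_0=\delta_\emptyset$. The deletion part of
$\cL$ differentiates the product in $t$, and the birth part multiplies it by
$-\theta'(t)w(N)$. Hence
\[
\partial_tF_t-\cL F_t=\theta'(t)R_t .
\]
Put $F=s\int_0^{t_1}e^{-st}F_t\dd t$. Integration by parts gives
\[
(s-\cL)F=s(\delta_\emptyset+R),\qquad
R=\int_0^{t_1}e^{-st}\theta'(t)R_t\dd t-e^{-st_1}F_{t_1}.
\]
The true density at time $T_s$ is $H=s(s-\cL)^{-1}\delta_\emptyset$, so
$F-H=s(s-\cL)^{-1}R$. Let $D=s\la R,(s-\cL)^{-1}R\ra$. By self-adjointness,
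\begin{equation}\label{var}
s\,\wh p(s)=H(\emptyset)=F(\emptyset)-\la F,R\ra+D,\qquad \|F-H\|^2\le D .
\end{equation}
Since $\|F_t\|\le1$ and $e^{-st_1}=o(V)$, the last term of $R$ contributes
$o(V)$ to $\la F,R\ra$ and to $\sqrt D$.

\medskip\noindent\emph{Step 2: the remainder $D$.}
Fix $0<t\le t_1$, and write $\theta=\theta(t)$ and $\pi=\pi^{\theta}$. For
finitely supported $U$, summation by parts gives
\[
\la R_t,U\ra=\sum_{k\ge0}\frac{r_k}{\theta^{k+1}}\iint
\bigl(U(\omega+x)-U(\omega)\bigr)\rho_t(\mathrm dx)\,
\rho_t^{\otimes k}(\mathrm d\omega),
\]
where $r_k=\sum_{l>k}\pi_l(w(l)-b(\theta))$. The ratios
$\pi_{l+1}/\pi_l=\theta w(l)/(l+1)$ are bounded, and for large $l$ they are
uniformly below $1$. So $|r_k|\le C(k+1)\pi_{k+1}$, which gives
$|r_k|\theta^{-k-1}\le Cc_{k+1}/k!$. By the Cauchy--Schwarz inequality and
$\rho_t\le\rho$,
\[
\la R_t,U\ra^2\le C\,\cE(U)\,g(t),\qquad
g(t):=\int\frac{(1-e^{-xt})^2}{x}\rho(\mathrm dx)
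=\int_0^t\!\!\int_0^t\theta'(u+v)\dd u\dd v .
\]
Since $D=s\sup_U\la R,U\ra^2/(\cE(U)+s\|U\|^2)$, it follows that
\begin{equation}\label{Db}
\sqrt D\le C\int_0^\infty e^{-st}\theta'(t)\sqrt{s\,g(t)}\dd t+o(V).
\end{equation}
As $\theta'$ decreases,
\[
s\,g(t)\le4\int_0^tsu\,\theta'(u)\dd u
\le4(1+st)\int_0^t(1-e^{-su})\theta'(u)\dd u .
\]
By Cauchy--Schwarz and \eqref{e3}, for every $t_2\ge0$,
\begin{align*}
\Bigl(\int_{t_2}^\infty e^{-st}\theta'\sqrt{sg}\dd t\Bigr)^2
&\le2V\int_{t_2}^\infty(1+st)e^{-st}\theta'\dd t\\
&\le2V(2+st_2)\int_{t_2}^\infty e^{-st}\theta'\dd t .
\end{align*}
The last step is Chebyshev's association inequality. Taking $t_2=0$ shows
that $D=O(V)$. In case (ii) take $t_2=t_0$. The last integral is then at
most $\eta+o(1)$, and the part $t<t_0$ of \eqref{Db} is $O(\sqrt s)$. As
$\eta$ is arbitrary,
\begin{equation}\label{Dsmall}
\|F-H\|^2\le D=o(S)\qquad\text{in case (ii)}.
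\end{equation}

\medskip\noindent\emph{Step 3: the term $\la F,R\ra$.}
Put
\[
\theta_{uv}=\int(1-e^{-xu})(1-e^{-xv})\rho(\mathrm dx)
=\theta(u)+\theta(v)-\theta(u+v).
\]
For $u,v\le t_1$, the mean value theorem gives
\[
-\la F_v,R_u\ra=
\frac{\Phi(\theta_{uv})\bigl(b(\theta(u))-b(\theta_{uv})\bigr)}
{\Phi(\theta(u))\Phi(\theta(v))}
=Q(u,v)\bigl(\theta(u+v)-\theta(v)\bigr)
\]
with $Q$ bounded. In case (ii),
$Q=b'(\theta_c)/\Phi(\theta_c)+O(\eta)$ on $[t_0,t_1]^2$. Thus
$-\la F,R\ra=\int_{[0,t_1]^2}Q\dd\Lambda+o(V)$, where
\[
\mathrm d\Lambda=s\,e^{-s(u+v)}\theta'(u)\bigl(\theta(u+v)-\theta(v)\bigr)
\dd u\dd v .
\]
Integrating first in $v$ and comparing with the first line of \eqref{e3},
we see that $\Lambda$ has total mass $V$, and that
$\Lambda(u<t_0)\le st_0\theta(t_0)\Theta$. Since
$\theta(u+v)-\theta(v)\le\theta(u)$, also
$\Lambda(v<t_0)\le st_0\,\EE\theta(T_s)^2$. Both are $O(s)$.

Next, $\Lambda(u+v\in\mathrm dt)=se^{-st}A(t)\dd t$, where
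\[
A(t)=\iint_{u,r<t<u+r}\theta'(u)\theta'(r)\dd u\dd r
\le2\theta'(t/2)\int_0^tu\,\theta'(u)\dd u .
\]
For $t\ge4/s$, the bounds \eqref{e2} and
$\int_0^{1/s}|\theta-\Theta|\le C\sqrt V/s$ give
\[
\int_0^tu\,\theta'(u)\dd u=\int_0^t(\theta(t)-\theta(u))\dd u\le Cst^2\sqrt V,
\]
and so $A(t)\le CV(st)^2$. Hence $\Lambda(u+v>t_1)=o(V)$. We conclude that
$\la F,R\ra=O(V)$, and in case (ii)
\[
-\la F,R\ra=\frac{b'(\theta_c)}{\Phi(\theta_c)}\,V+o(S).
\]

\medskip\noindent\emph{Step 4: the term $F(\emptyset)$.}
We have $F(\emptyset)=\EE[1/\Phi(\theta(T_s));\,T_s\le t_1]\to1/\Phi(\theta_0)$.
By \eqref{var} this proves (i). For (ii), expand $1/\Phi$ to second order
around $\Theta$. The event $T_s>t_1$ contributes $o(V)$, by \eqref{e2}. The
Taylor remainder contributes $O(s)$ on $T_s<t_0$, and $O(\eta V)$ on
$t_0\le T_s\le t_1$. So
\[
F(\emptyset)=1/\Phi(\Theta)+\tfrac12(1/\Phi)''(\theta_c)\,V+o(S).
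\]
Now (ii) follows from \eqref{var} and the identity
$\frac12(1/\Phi)''+b'/\Phi=\Phi''/(2\Phi^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}(a)]
Let $a\le a_c$. By Lemma \ref{l:low}, $\Theta(s)$ never equals $\theta_c$.
It is continuous and tends to $0$ as $s\to\infty$. Hence
$a\EE\tau=\theta(\infty)\le\theta_c$, and $q=0$.

For any $a$ with $\theta(\infty)<\infty$, letting $s\to0$ in \eqref{ren} and
using Lemma \ref{l:exp}(i) gives
$a\le\theta(\infty)/\Phi(\theta(\infty))$. If $a>a_c$, this is impossible.
So $\theta(\infty)=\infty$, and $q>0$ by Lemma \ref{l:fs}.
\end{proof}

The same inequality shows that $\theta(\infty)=\theta_c$ at $a=a_c$. At this
point Lemma \ref{l:low} also gives $s\le Cm^2$ for small $s$. If $\psi$ were
square integrable, $m/\sqrt s=\sqrt s\,\wh\psi(s)$ would tend to zero.
Therefore
\begin{equation}\label{crit}
\psi(\infty)=0\quad\text{and}\quad\int_0^\infty\psi^2=\infty
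\qquad\text{at }a=a_c .
\end{equation}

\subsection{Scaling limits}

Call a sequence of pairs $(\eps,s)$ with $\eps\ge0$ \emph{admissible} if
$\eps$, $s$ and $m(s)$ tend to zero.

Such a sequence satisfies the hypotheses of Lemma \ref{l:exp}(ii). Indeed,
continuity in $a$ and \eqref{crit} give $\sup_t\lim\theta(t)=\theta_c$, and
by Fatou's lemma
\[
I(s):=S(s)/s=\int_0^\infty e^{-st}\psi(t)^2\dd t\longrightarrow\infty .
\]
The positive part of $\psi(T_s)$ tends to zero in $L^1$. So does the
negative part, since $m\to0$. By \eqref{e1}, $\psi(T_s)$ is bounded in
$L^4$, so $S\to0$.

Put $\varkappa=\theta_c\Phi''(\theta_c)/(2\Phi(\theta_c)^2)>0$. Taylor's
formula gives $\Theta/\Phi(\Theta)=a_c-\varkappa m^2+o(m^2)$. Inserting
Lemma \ref{l:exp}(ii) in \eqref{ren} produces $V$ with \emph{the same}
coefficient $\varkappa$. So along every admissible sequence
\begin{equation}\label{key}
S-2m^2=V-m^2=\eps/\varkappa+o(S).
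\end{equation}
In particular $\eps=O(S)$. We now rescale, writing
$h_n(t)=\psi(t/s)/\sqrt{S(s)}$ for the $n$th term of the sequence.

\begin{lemma}\label{l:comp}
Every admissible sequence has a subsequence along which
$\eps/(\varkappa S)\to\sigma\ge0$ and $h_n\to h$ locally uniformly on
$(0,\infty)$. The limit is smooth, $h'<0$, and
$|h(t)|\le C(t^{-1/2}+t)$. For each $r>0$ the sequence $(\eps,rs)$ is
admissible, and
\[
\frac{m(rs)}{\sqrt{S(s)}}\to\EE h(T_r),\qquad
\frac{S(rs)}{S(s)}\to\EE h(T_r)^2,\qquad
\frac{s\,m'(s)}{\sqrt{S(s)}}\to\int_0^\infty(1-t)e^{-t}h(t)\dd t>0 .
\]
Moreover
\begin{equation}\label{limit}
\EE h(T_r)^2-2\bigl(\EE h(T_r)\bigr)^2=\sigma\qquad(r>0).
\end{equation}
\end{lemma}

Equation \eqref{limit} is the Laplace transform of \eqref{MCT}.

\begin{proof}
The functions $h_n$ are convex and decreasing, and $\int e^{-t}h_n^2=1$.
Hence $|h_n(t)|\le C(t^{-1/2}+t)$. The functions $-h_n'$ are completely
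monotone. So a subsequence converges locally uniformly to some $h$ with
$-h'$ completely monotone, and either $h$ is constant or $h'<0$ everywhere.
Dominated convergence gives the limits of $m(rs)/\sqrt S$ and
$sm'/\sqrt S$, and the admissibility of $(\eps,rs)$.

Part of the mass of $h_n^2\dd t$ could escape to the origin. Along a further
subsequence there is $\beta\ge0$ such that
\[
I(rs)/I(s)\to\beta+\int_0^\infty e^{-rt}h^2\dd t\qquad(r>0).
\]
By \eqref{key}, applied at $rs$, equation \eqref{limit} holds with $r\beta$
added to its left side. If $h\equiv0$, then $\beta=1$ and $r=\sigma$ for all
$r$, which is absurd. So $h\not\equiv0$, and $\lim I(s/2)/I(s)>1$.

This applies to a subsequence of every admissible sequence. Hence there is
$\delta>0$ such that $I(s/2)\ge(1+\delta)I(s)$ whenever $\eps$, $s$ and
$|m(s)|$ are at most $\delta$. Apply this at $2s,4s,\dots,2^js$. It gives
$\beta\le\lim I(2^js)/I(s)\le(1+\delta)^{-j}$ for every $j$, so $\beta=0$.

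Finally, a nonzero constant does not satisfy \eqref{limit} with
$\sigma\ge0$. So $h'<0$. The last integral in the statement equals
$-\operatorname{Cov}(T_1,h(T_1))$, and is therefore positive.
\end{proof}

\begin{lemma}\label{l:liou}
If $\sigma=0$ in Lemma \ref{l:comp}, then $h(t)=Ct^{-\alpha}$ or $h(t)=-Ct$,
with $C>0$.
\end{lemma}

\begin{proof}
Let $\cH$ be the set of all limits with $\sigma=0$. It is precompact for
locally uniform convergence, and closed by a diagonal argument. If
$h\in\cH$ and $r>0$, then a positive multiple of $h(r\,\cdot)$ belongs to
$\cH$.

For $h\in\cH$, equation \eqref{limit} says that $\int_0^th^2=2\,h*h(t)$. The
same holds for $h(r\,\cdot)$, and we differentiate it at $r=1$. This is
justified by $|th'(t)|\le2(h(t/2)-h(t))$ and the square integrability of $h$
near $0$. We find that every linear combination $j$ of $h(t)$ and $th'(t)$
satisfies
\[
\int_0^thj=2\,h*j(t).
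\]
Suppose that $j(t)=0$ for some $t$. Differentiate the last identity at $t$,
splitting the convolution at $t/2$ and integrating by parts in the first
half. The boundary term at the origin vanishes, because $j(t-u)=O(u)$ and
$uh(u)\to0$. The result is
\[
\int_0^th'(u)\,j(t-u)\dd u=0 .
\]
Since $h'<0$, we obtain a maximum principle: \emph{if $j(t)=0$ and $j$ does
not change sign on $(0,t)$, then $j\equiv0$ on $(0,t)$.}

The choice $j=h$ shows that $h$ has no zero. So $\cH$ is the union of two
compact sets $\cH_+$ and $\cH_-$, consisting of positive and negative
functions. By convexity, $h'(1)/h(1)$ is continuous on each. Let $y$ be its
maximum or its minimum on one of them, attained at $h$. By scale invariance,
$j(t)=th'(t)-yh(t)$ does not change sign, and $j(1)=0$. Hence $h$ is a
multiple of $t^y$ on $(0,1)$, and $y>-\frac12$ by square integrability.

The identity $\int_0^th^2=2\,h*h$ now reads
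$\Gamma(1+2y)=2\Gamma(1+y)^2$. As $h'<0$, we get $y=-\alpha$ on $\cH_+$ and
$y=1$ on $\cH_-$. So the maximum and the minimum coincide, and
$th'(t)/h(t)$ has this value for all $t$ and all $h$ in the set.
\end{proof}

\subsection{The mean number of children}

\begin{lemma}\label{l:chi}
Let $\sigma=0$ in Lemma \ref{l:comp}, and put
$\varkappa_1=\theta_c\Phi''(\theta_c)/\Phi(\theta_c)$. If $h>0$, then
eventually $\chi(s)\le1-\varkappa_1m(s)/2$. If $h<0$, then eventually
$\chi(s)>1$.
\end{lemma}

\begin{proof}
The function $N$ need not be in $L^2$, so we first cut off the slow
particles. Fix $\gamma\in(0,1]$, and put $r=\gamma s$, $v(x)=r/(r+x)$ and
$U=\prod_{x\in\omega}(1-v(x))$. Let
\[
y(t)=\int v\dd\rho_t=\EE\bigl[\psi(T_r)-\psi(t+T_r)\bigr],\qquad
y=\EE\,y(T_s).
\]
The bounds on $h_n$ and $\int e^{-t}h_n^2=1$ give $\EE\,y(T_s)^2=O(S)$.
Below, expectations of functions of $\omega$ are taken at time $T_s$.

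Since $\int(1-v)\dd\rho=\Theta(r)\to\theta_c$, the norm $\|(N+1)U\|$ is
bounded. By \eqref{Dsmall} we may therefore compute $\EE U$ and
$\EE[(N-1)U]$ with $F$ in place of $H$, up to an error $o(\sqrt S)$. With
$\vartheta=\theta(t)-y(t)$ we have
\[
\la F_t,U\ra=\frac{\Phi(\vartheta)}{\Phi(\theta(t))},\qquad
\la F_t,(N-1)U\ra=\frac{\vartheta\Phi'(\vartheta)-\Phi(\vartheta)}{\Phi(\theta(t))}.
\]
A first order expansion at $\theta_c$ gives
\begin{equation}\label{chi1}
\EE[1-U]=b(\theta_c)\,y+o(\sqrt S),\qquad
\chi-1=-\varkappa_1(m+y)+Y+o(\sqrt S),
\end{equation}
where $Y=\EE[(N-1)(1-U)]$. We claim that, with constants independent of
$\gamma$,
\begin{equation}\label{chi2}
c\,y-o(\sqrt S)\le Y\le Cy .
\end{equation}

For the upper bound, note that $Y\le P:=\EE\sum_{i\ne j}v(x_i)$, where the
$x_i$ are the rates present. Decompose each pair according to the birth of
its younger member. By the memoryless property of $T_s$,
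\[
P=\Theta\,\EE\Bigl[w(N)\sum_iv(x_i)\Bigr]+y\,\EE[Nw(N)],
\qquad \EE\sum_iv(x_i)=y\,\EE w(N).
\]
By \eqref{mom} at $s/3$, $\EE N^2$ is bounded. Choose $\kappa'>\kappa$ with
$\kappa'\theta_c<1$, so that $w(N)\le C+\kappa'(N-1)$. Then
$P\le\kappa'\Theta P+Cy$, which gives $P\le Cy$.

For the lower bound, suppose that at time $t$ there is a single particle, of
rate $x$. If $x>1$, then $1-U\le r$. If $x\le1$, then with probability at
least $c$ this particle and a second one are present at time $t+1$. Here we
use $w(1)>0$ and $\nu[0,3]\ge\frac12$, which follows from \eqref{nu}.
Averaging over $t$,
\[
\EE[1-U;\,N=1]\le r+C\,\EE[1-U;\,N\ge2]\le r+CY .
\]
Since $r=o(\sqrt S)$, the first part of \eqref{chi1} completes the proof of
\eqref{chi2}.

If $h=Ct^{-\alpha}$, then $m$ is of order $\sqrt S$ and
$\lim y/m\le\gamma^\alpha$. We conclude by taking $\gamma$ small. If
$h=-Ct$, take $\gamma=1$. Then $m+y=o(\sqrt S)$, while $y$ is of order
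$\sqrt S$, so $\chi>1$ eventually.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{t:2}]
(a) At $a=a_c$ we have $m>0$, and every sequence $s\to0$ is admissible, with
$\sigma=0$. By Lemmas \ref{l:comp} and \ref{l:liou}, $sm'(s)/m(s)\to\alpha$.
So $\wh\psi(s)=m(s)/s$ is regularly varying at $0$ with index $\alpha-1$.
Karamata's Tauberian theorem and the monotone density theorem
\cite[\S1.7]{BGT} show that $\psi(t)=a_c\int_t^\infty f$ is regularly
varying with index $-\alpha$. As $f$ is monotone, it is regularly varying
with index $-1-\alpha$.

(b) Fix a small $\eta>0$. Arguing by contradiction with Lemmas
\ref{l:comp}--\ref{l:chi}, we find $\delta,L,c>0$ such that the following
holds whenever $0\le\eps\le\delta$, $s\le\delta$ and $|m(s)|\le\delta$:
\begin{align}
&sm'\ge c\sqrt\eps;\label{r0}\\
&|sm'/m-\alpha|\le\eta\ \text{ and }\ \chi\le1-cm
&&\text{if } m>0,\ m^2\ge L\eps;\label{r1}\\
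&|sm'/m+1|\le\eta\ \text{ and }\ 1<\chi<\infty
&&\text{if } m<0,\ m^2\ge L\eps.\label{r2}
\end{align}
Fix $s_0\le\delta$ such that $m(s_0)<\delta$ at $a=a_c$. As
$\eps\downarrow0$, $m(s_0)$ converges to a limit in $(0,\delta)$. For
$\eps>0$ we have $m(0+)=-\infty$. So for small $\eps>0$ we can define
$s_0>s_+>s_->s_*$ by
\[
m(s_\pm)=\pm\sqrt{L\eps},\qquad m(s_*)=-\delta .
\]
Integrate \eqref{r1} over $[s_+,s_0]$, \eqref{r0} over $[s_-,s_+]$, and
\eqref{r2} over $[s_*,s_-]$. For small $\eps$ this gives
\begin{equation}\label{scales}
s_+=\eps^{z+O(\eta)},\qquad s_-\ge e^{-2\sqrt L/c}\,s_+,\qquad
s_*=s_-\,\eps^{1/2+O(\eta)} .
\end{equation}
Since $\chi(s_+)<1<\chi(s_-)<\infty$, condition (M) holds and
$s_-<\lambda<s_+$. As $\eta$ is arbitrary, $\lambda=\eps^{z+o(1)}$.

Also $\Theta(\lambda)\to\theta_c$. By \eqref{rev},
$\Pi_a(G)=\mu_a(G)\,\EE_Ge^{-\lambda\tau}/\Theta(\lambda)$. If $\mu_a(G)>0$,
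then $\tau$ is $\PP_G$-a.s.\ finite at $a_c$, so continuity in $a$ gives
$\EE_Ge^{-\lambda\tau}\to1$. Hence $\Pi_a(G)\to\mathrm{GW}(G)$.

(c) We have $q\le s\wh f(s)$ for all $s$, so $q\le Cs_*$. For the converse,
take $K$ from Lemma \ref{l:fs}. For small $\eps$, the variance $V(s)$ is
bounded away from zero on the set of $s\le s_*$ with $\Theta(s)\le K$.
Otherwise Lemma \ref{l:exp}(i) and \eqref{ren} would give
$a_c\le\theta_0/\Phi(\theta_0)$ for some $\theta_0\ge\theta_c+\delta$, which
is false.

By \eqref{e4}, $sm'(s)\ge c$ on this set. Hence $\Theta(c's_*)\ge K$ for
some $c'\in(0,1]$ independent of $\eps$. By \eqref{e1},
$\theta(1/(c's_*))\ge K$, and Lemma \ref{l:fs} gives $q\ge c''s_*$. The
claim follows from \eqref{scales}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}(b) and (c)]
(b) We have just proved (M) near $a_c$. If $w(k)=o(k)$, then $\chi$ is
finite everywhere, and \eqref{two} applies. If $w$ is linear with $\ell>0$,
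use \eqref{lin} and the fact that $\Theta$ takes all positive values.

(c) We first show that the transient subtrees are small. At least half of
the vertices of any tree $G$ have degree at most one. Until its first new
birth, such a vertex gives birth at rate at least $a\min(w(0),w(1))$, and is
deleted at rate at most $1$. Using independent clocks and independent
subtrees for these vertices, we get
\[
\PP_G(\tau<\infty)\le(1-cq)^{|G|/2}.
\]
The total birth rate in $G$ is at most $C|G|$. By the Markov property,
births on the event $\{\tau<\infty\}$ have bounded intensity. So
\begin{equation}\label{trans}
\EE\Bigl[\sum_ve^{-\beta\sigma_v};\ \tau<\infty\Bigr]<\infty
\qquad\text{for all }\beta>0,
\end{equation}
the sum being over all vertices ever born.

Let $\varphi\ge0$ be a bounded function on trees, vanishing on the empty
tree. For a permanent vertex $u$, let $\Psi^\varphi_u(t)$ be the sum of
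$\varphi(\tree(\sigma_u+t)_{\downarrow v})$ over $v=u$ and over the
transient vertices $v$ whose nearest permanent ancestor is $u$. Then
$Z^{\Psi^\varphi}_t=\sum_{v\in\tree(t)}\varphi(\tree(t)_{\downarrow v})$ on
$\{\tau=\infty\}$. By (M) there is $\beta\in(0,\lambda)$ with
$\chi(\beta)<\infty$. Together with \eqref{trans}, this verifies the
hypotheses of Theorem A.

To compute the limit, put
\[
\xi_v=\int_{\sigma_v}^\infty e^{-\lambda t}\varphi(\tree(t)_{\downarrow v})\dd t,
\qquad W=\EE\Bigl[\sum_v\xi_v;\ \tau<\infty\Bigr]<\infty .
\]
Sum $\xi_v$ over the root and over the subtrees of its transient children.
The expectation of this sum is
$\EE\xi_{\rm root}+\chi(\lambda)W=\EE\xi_{\rm root}+W$. The event
$\{\tau<\infty\}$ contributes exactly $W$. Therefore
\[
q\int_0^\infty e^{-\lambda t}\,\EE[\Psi^\varphi(t)\mid\tau=\infty]\dd t
=\int_0^\infty e^{-\lambda t}\,\EE\varphi(\tree(t))\dd t .
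\]
Theorem A, applied to the indicator of $G$ and to the indicator of being
nonempty, gives the limit $\Pi_a(G)$. Applied to the latter characteristic
and to its delay by one time unit, it gives
$|\tree(t-1)|/|\tree(t)|\to e^{-\lambda}$. Hence
$t^{-1}\log|\tree(t)|\to\lambda$.
\end{proof}

\section{The lifetime of a large tree}

The exponent $z$ also converts sizes into times at the critical point. A
tree with $n$ vertices makes of the order of $n$ jumps per unit time. If its
size behaved like a random walk, it would disappear in a time of order $n$.
For every weight function satisfying (G), it lives much longer.

\begin{theorem}
Let $w$ satisfy \textup{(G)} and let $a=a_c$. Start the chain from
$\mathrm{GW}$ conditioned on $n\le|G|\le2n$. Then $\log\tau/\log n\to z$ in
probability.
\end{theorem}

\begin{proof}
The offspring distribution has finite positive variance, so the conditioning
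event has probability of order $n^{-1/2}$; see \cite{Janson}. Let $\mathbf Q$
be the law of the chain started from $\mathrm{GW}$, and fix $\eta\in(0,z)$.

Summing \eqref{rev} over $G$ gives
$\mathbf Q(\tau>t)=\psi(t)/\theta_c=t^{-\alpha+o(1)}$. For $t=n^{z+\eta}$
this is $o(n^{-1/2})$.

The function $M(t)=\EE|\tree(t)|$ satisfies $M=f+B_0*M$. By \eqref{rev} and
\eqref{r1}, for small $s$,
\[
\EE_{\mathbf Q}\bigl[\,|\tree(0)|\,e^{-s\tau}\bigr]
=\frac{a_c\wh M(s)}{\theta_c}
=\frac{\Theta(s)}{\theta_c(1-\chi(s))}\le\frac C{m(s)} .
\]
Markov's inequality with $s=1/t$ gives
$\mathbf Q(|\tree(0)|\ge n,\ \tau\le t)\le t^{\alpha+o(1)}/n$. For
$t=n^{z-\eta}$ this is again $o(n^{-1/2})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BA} A.-L. Barab\'asi and R. Albert, Emergence of scaling in random
networks, \emph{Science} 286 (1999), 509--512.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular
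Variation}, Cambridge University Press, 1987.

\bibitem{CMRT} N. Cancrini, F. Martinelli, C. Roberto and C. Toninelli,
Mixing time of a kinetically constrained spin model on trees: power law
scaling at criticality, arXiv:1211.5974.

\bibitem{FKL} G. Fayolle, M. Krikun and J.-M. Lasgouttes, Birth and death
processes on certain random trees: classification and stationary laws,
\emph{Probab. Theory Related Fields} 128 (2004), 386--418.

\bibitem{Gotze} W. G\"otze, \emph{Complex Dynamics of Glass-Forming Liquids:
A Mode-Coupling Theory}, Oxford University Press, 2008.

\bibitem{HRE} P. H. W. van der Hoek, A. Rosa and R. Everaers, Amoeba Monte
Carlo algorithms for random trees with controlled branching activity:
efficient trial move generation and universal dynamics, arXiv:2406.19547.

\bibitem{Janson} S. Janson, Simply generated trees, conditioned
Galton--Watson trees, random allocations and condensation, \emph{Probab.
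Surv.} 9 (2012), 103--252.

\bibitem{Liggett} T. M. Liggett, Monotonicity of conditional distributions
and growth models on trees, \emph{Ann. Probab.} 28 (2000), 1645--1665.

\bibitem{Nerman} O. Nerman, On the convergence of supercritical general
(C-M-J) branching processes, \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981),
365--395.

\bibitem{PR} G. Perrupato and T. Rizzo, Theory of
kinetically-constrained-models dynamics, arXiv:2212.05132.

\bibitem{Puha} A. L. Puha, Critical exponents for a reversible nearest
particle system on the binary tree, \emph{Ann. Probab.} 28 (2000), 395--415.

\bibitem{RTV} A. Rudas, B. T\'oth and B. Valk\'o, Random trees and general
branching processes, \emph{Random Structures Algorithms} 31 (2007),
186--202.

\end{thebibliography}

\end{document}
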